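# Sharp dimension dependence of the likelihood ratio bootstrap, and a correction valid for $p\le n^{1-\delta}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spokoiny and Zhilova proved that the multiplier bootstrap estimates the law of a possibly misspecified likelihood ratio with error of order $(p^3/n)^{1/8}$. For losses with four derivatives we prove the bound $\sqrt{p/n}+p^{3/2}/n$, up to logarithms. Both terms are necessary. In particular, every weight distribution fails at $p\asymp n^{2/3}$ in either linear or logistic regression. We then show that a recentring computed from subsamples removes this barrier. For smooth random-design models it attains the minimax rate $\sqrt{p/n}$, up to logarithms, whenever $p\le n^{1-\delta}$.

## 1. The problem and earlier results

Let $Y_1,\dots,Y_n$ be independent. Let $\ell_i(\theta)$, $\theta\in\Theta\subset\mathbb R^p$, be the negative quasi-log-likelihood of $Y_i$. Let $u_i$ be i.i.d. weights with mean 1 and variance 1, independent of the data. Put
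$$L=\frac1n\sum_i\ell_i,\qquad L^u=\frac1n\sum_i u_i\ell_i .$$
Let $\theta^*$ minimise $\mathbb EL$ and let $\hat\theta$ minimise $L$ (put $\hat\theta=\theta^*$ if there is no minimiser). The likelihood ratio and its bootstrap version are
$$W=2n\{L(\theta^*)-\inf L\},\qquad W^\circ=2n\{L^u(\hat\theta)-\inf L^u\}.$$
We write $\mathsf d$ for the Kolmogorov distance. In it, bootstrap variables are always taken with their conditional law given the data. If $q^\circ_\alpha$ is the conditional $(1-\alpha)$-quantile of $W^\circ$, the bootstrap confidence set has coverage $\mathbb P(W\le q_\alpha^\circ)$.

**The likelihood ratio bootstrap.** Spokoiny and Zhilova [SZ] obtained the error $\{(p+\log n)^3/n\}^{1/8}$ for i.i.d. data. For non-identically distributed data they need a small modelling bias. Zhilova [Z20] improved the bootstrap approximation of the score to $(p^2/n)^{1/6}$ when $\mathbb E(u-1)^3=1$, and applied this to $W$. Chen and Zhou [CZ] treated Huber regression.

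**Norms of sums.** Much more is known for the norm of a sum of independent vectors.

- Fang and Koike [FK] proved bootstrap consistency for $p=o(n)$ with sub-Gaussian summands.
- Zhilova proved the sharp Gaussian approximation rates $p/\sqrt n$ over convex sets [Z26a] and $\sqrt{p/n}$ over ellipsoids [Z26b], under coordinate and directional fourth-moment bounds respectively.
- Naumov, Samsonov, Spokoiny and Ulyanov [NSSU] obtained the rate (effective rank)$/n$ for centred balls. They list likelihood-based sets as a further problem, requiring control of the nonlinear remainder.

Such results transfer to $W$ through the square-root Wilks expansion used in [SZ], whose error is $p/\sqrt n$. They therefore give at best the rate $p/\sqrt n$ and the range $p=o(\sqrt n)$. I know of no general result for this bootstrap beyond that range.

**Chi-square calibration.** The ratio $p^{3/2}/n$ is known to govern the $\chi^2$ approximation in certain correctly specified models. See Portnoy [P] for exponential families and Chardon, Pathak and Zhivotovskiy [CPZ] for logistic regression. Those results concern neither the bootstrap nor misspecification.

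## 2. Results

Let $n\ge3$ and $2\le p\le n$. (For $p=1$, [SZ] already has a nearly optimal rate.) Put $g_i=\nabla\ell_i(\theta^*)$. After an affine change of parameter and subtraction of $\ell_i(\theta^*)$, we assume
$$\theta^*=0,\qquad \ell_i(0)=0,\qquad \sum_i\mathbb Eg_i=0,\qquad \frac1n\sum_i\mathbb E\nabla^2\ell_i(0)=I. \tag{1}$$
Define
$$\Sigma=\frac1n\sum_i\operatorname{Cov}g_i,\qquad B=\frac1n\sum_i(\mathbb Eg_i)(\mathbb Eg_i)^\top .$$
The matrix $B$ is the modelling bias of [SZ]. It vanishes for i.i.d. data, however wrong the model is.

Fix $A\ge2$. Write $\|\cdot\|_q$ for the $L^q$ norm and $\mathbb B(r)$ for the Euclidean ball of radius $r$ about 0. Moment conditions are imposed for all $q\ge2$. We assume that $\Theta$ is convex and contains $\mathbb B(1/A)$, and that $\|u_i\|_q\le q^A$.

The remaining conditions involve matrices $M_i=M_i(Y_i)\succeq I$ and the norms $|v|_i=(v^\top M_iv)^{1/2}$.

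- **(S$_J$) Smoothness.** The loss $\ell_i$ is $C^J$ and $|g_i^\top v|\le|v|_i$. For $2\le k\le J$ and $\theta\in\Theta$ with $|\theta|_i\le1$,
$$|\nabla^k\ell_i(\theta)[v_1,\dots,v_k]|\le|v_1|_i\cdots|v_k|_i .$$
- **(M) Moments.** $\|\operatorname{tr}M_i\|_q\le p\,q^A$ and $n^{-1}\sum_i\mathbb EM_i\preceq AI$.
- **(N) Nondegeneracy.** $\Sigma\succeq I/A$.
- **(R) Random design.** $\||v|_i\|_q\le q^A|v|$ for every fixed $v$. The derivative bounds in (S$_J$) hold on a deterministic convex set $\Theta_0\subset\Theta$ with $\mathbb B(1/A)\subset\Theta_0\subset\mathbb B(A)$.
- **(G) Identification.** Either (a) all $\ell_i$ are convex and $u_i\ge0$, or (b) condition (R) holds with $\Theta_0=\Theta$ and $\mathbb EL(\theta)\ge|\theta|^2/A$ on $\Theta$.

Case (b) allows nonconvex losses and signed weights, such as Gaussian weights.

**Example.** Let $\ell_i(\theta)=\rho_i(Y_i,x_i^\top\theta)$. Take $M_i=I+b_i^2x_ix_i^\top$, where $b_i\ge1$ bounds the first derivative of $\rho_i$ at 0 and its derivatives of orders $2,\dots,J$ on $[-1,1]$. Suppose the $b_i$ are uniformly sub-exponential.

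- For a fixed design, (M) holds if $|x_i|^2=O(p)$ and $\|n^{-1}\sum x_ix_i^\top\|=O(1)$. This covers linear, logistic and Poisson regression with balanced leverages.
- Condition (R) holds for sub-exponential random designs when the derivatives of orders $2,\dots,J$ are bounded on $\mathbb R$.

Constants $c,C$ depend only on $A$, $J$ and, where it occurs, $\delta$. An event is *negligible* if its probability is at most $C_Dn^{-D}$ for every $D$.

**Theorem 1 (the original bootstrap).** Assume (S$_4$), (M), (N) and (G). Put
$$\Delta=(\log n)^C\Big(\sqrt{\frac pn}+\frac{p^{3/2}}n\Big).$$
Outside a negligible event,
$$\mathsf d(W,W^\circ)\le\Delta+C\frac{\operatorname{tr}B}{\sqrt p}.$$
The same bound holds for $\sup_\alpha|\mathbb P(W\le q^\circ_\alpha)-(1-\alpha)|$. With no smallness condition on $B$, the coverage is at least $1-\alpha-\Delta$.

The bias term is at most a constant times the term $\sqrt p\,\delta_{\rm smb}^2$ of [SZ].

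**Theorem 2 (sharpness).** Fix a weight law and $\delta>0$, and let $p\le n^{1-\delta}$. Put $\kappa_3=\mathbb E(u-1)^3$ and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**(a) The term $p^{3/2}/n$.** Consider correctly specified linear regression ($\nu=0$) or logistic regression ($\nu=1$), with $N(0,I_p)$ design and $\theta^*=0$. Take $\Theta=\mathbb B(1)$; if $u_i\geq0$, one may also take $\Theta=\mathbb R^p$. If $p^{3/2}/n\to t\in(0,\infty)$, then
$$\mathbb P(W\le q^\circ_\alpha)\to\Phi\big(z_\alpha+(\nu-\kappa_3)\,t/\sqrt2\big).$$
If $\nu\ne\kappa_3$, $p\ge\sqrt n(\log n)^C$ and $n$ is large, then outside a negligible event
$$\mathsf d(W,W^\circ)\ge c\min\{1,\,|\nu-\kappa_3|\,p^{3/2}/n\}.$$
For every weight law, at least one of the two models has $\nu\ne\kappa_3$.

**(b) The term $\sqrt{p/n}$.** In the linear model, keep the same loss and let the noise variance be either $1$ or $1+n^{-1/2}$. For large $n$, every estimator of the distribution function of $W$ has uniform error at least $c\sqrt{p/n}$, with probability at least $1/4$, under one of these two laws.

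**(c) The extra smoothness.** Let $\ell_i(\theta)=|\theta|^2/2+|\theta|^3/3-Y_i^\top\theta$ on $\mathbb R^p$, with $Y_i\sim N(0,I_p)$. This loss is strongly convex and has a deterministic Lipschitz Hessian. If $p/\sqrt n\to t\in(0,\infty)$, the coverage tends to
$$\Phi\big(z_\alpha-\tfrac23(2-\sqrt2)\,t\big)<1-\alpha .$$

In linear regression, part (a) gives undercoverage for exponential weights ($\kappa_3=2$) and no distortion at this order for symmetric weights. The simulations in [SZ] show the same contrast, for a different design.

**The correction.** Let $W_s^\circ$ be the statistic $W^\circ$ computed with weights $s\cdot\mathrm{Bernoulli}(1/s)$. Computing it amounts to refitting on a random subsample. With $\mathbb E^\circ$ denoting expectation given the data, define
$$\hat b_K=\mathbb E^\circ(W^\circ\wedge n)-\sum_{s=2}^{K+1}(-1)^s\binom{K+1}{s}\mathbb E^\circ(W_s^\circ\wedge n).$$

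**Theorem 3 (the recentred bootstrap).** Fix $K\ge1$. Assume (S$_{K+2}$), (M), (N), (R) and (G). Outside a negligible event,
$$\mathsf d(W,\,W^\circ-\hat b_K)\le(\log n)^C\Big(\sqrt{\frac pn}+\sqrt p\,\Big(\frac pn\Big)^{K/2}\Big)+C\frac{\operatorname{tr}B}{\sqrt p}.$$
The same bound holds for the coverage error of the critical value $q^\circ_\alpha-\hat b_K$.

Thus for i.i.d. data and $p\le n^{1-1/K}$ the error is at most $(\log n)^C\sqrt{p/n}$. By Theorem 2(b), no method estimates the law of $W$ more accurately, apart from logarithms.

**Scope.** Our assumptions and those of [SZ] are not nested. We bound the derivatives of individual losses and require more of them. Theorem 2(c) shows that a Lipschitz Hessian, the smoothness used in [SZ], is not enough to pass $p\asymp\sqrt n$. Theorem 1 covers fixed designs, while Theorem 3 needs (R). The lower bound in Theorem 2(b) concerns Kolmogorov distance, not coverage.

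**Credit for ideas.** The correction is a generalised jackknife [SGO]. Jackknife bias reduction in growing dimension appears in [K] for covariance functionals, and in [LSMDW] for functionals of Z-estimators when $n\gtrsim p^{3/2}$. The proofs also use leave-one-out analysis as in [EBBLY], Götze's symmetrisation [G], and lower tails of nonnegative sums as in [O].

## 3. Preliminaries

Put $\varepsilon=\sqrt{p/n}$. The letter $\lambda$ denotes a factor $(\log n)^C$ that may change between occurrences.

Write $X\prec a$, or $X=O_\prec(a)$, if $\|X\|_q\le a(q\log n)^C$ for all $q\ge2$. This relation is preserved by sums, by products of boundedly many factors, by conditional expectations, and by maxima over $n$ terms. By Markov's inequality, it implies $|X|\le\lambda a$ outside a negligible event. Since $\mathbf 1\{|X|>c\}\le|X/c|^k$,
$$X\prec n^{-\delta/2}\quad\Longrightarrow\quad \mathbf 1\{|X|>c\}\prec n^{-D}\ \text{ for each fixed }D. \tag{2}$$

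Let $U$ be a scalar or vector function of independent variables. Let $U^{(j)}$ be any function of them that does not involve the $j$th. Then
$$\|U-\mathbb EU\|_q\le Cq^{3/2}\Big\|\Big(\sum_j|U-U^{(j)}|^2\Big)^{1/2}\Big\|_q. \tag{3}$$
To see this, let $\mathbb E_j$ condition on the first $j$ variables. The martingale differences of $U$ are $(\mathbb E_j-\mathbb E_{j-1})(U-U^{(j)})$. Apply Burkholder's inequality, Jensen's inequality, and the dual Doob inequality $\|\sum\mathbb E_ja_j\|_r\le r\|\sum a_j\|_r$ for $a_j\ge0$, $r\ge1$.

Replacing $M_i$ by $2(M_i+\mathbb EM_i)$, we may assume that
$$\mathring g_i=g_i-\mathbb Eg_i\quad\text{and}\quad\mathring H_i=\nabla^2\ell_i(0)-\mathbb E\nabla^2\ell_i(0)$$
also obey the bounds in (S$_J$). Put
$$\mu=\max_i\operatorname{tr}M_i\prec p,\qquad \bar M=\frac1n\sum_iM_i,\qquad |v|_*=\max_i|v|_i\le\sqrt\mu\,|v|,$$
$$h_j=\mathring g_j/n,\qquad\gamma=\nabla L(0)=\sum_jh_j,\qquad\gamma^{(j)}=\gamma-h_j .$$
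Since $\sum_jh_jh_j^\top\preceq\bar M/n$, we have
$$|h_j|\le\frac{\sqrt\mu}n,\qquad|h_j|_*\le\frac\mu n,\qquad\sum_j|h_j|_i^2\le\frac{\mu\|\bar M\|}n. \tag{4}$$

**Lemma 1.** We have $\|\bar M\|\prec1$ and $|\gamma|_*\prec\varepsilon$. If $N_i=N_i(Y_i)$ are symmetric matrices with $|v^\top N_iw|\le|v|_i|w|_i$, then $\|n^{-1}\sum(N_i-\mathbb EN_i)\|\prec\varepsilon$.

*Proof.* The hypothesis gives $N_i^2\preceq\mu M_i$. By symmetrisation and the noncommutative Khintchine inequality, the $L^q$ norm of $\|n^{-1}\sum(N_i-\mathbb EN_i)\|$ is at most
$$C\sqrt{(q+\log n)/n}\;\|\mu\|_q^{1/2}y^{1/2},\qquad y=\big\|\|\bar M\|\big\|_q .$$
Taking $N_i=M_i$ gives $y\le C+\varepsilon(q\log n)^Cy^{1/2}$. Hence $\|\bar M\|\prec1$, and the matrix bound follows.

Now apply (3) to $M_i^{1/2}\gamma^{(i)}$ conditionally on $Y_i$. By (4), $|\gamma^{(i)}|_i\prec\varepsilon$ and $|h_i|_i\prec\varepsilon^2$. Take the maximum over $i$. ∎

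**Weighted losses.** The losses $u_i\ell_i$ satisfy (1). They inherit (S$_J$), (M), (R) and (G), with matrices $(1+u_i^2)M_i$ and a larger $A$. This does not use $\operatorname{Var}u_i=1$. So every bound proved under these conditions for $\gamma$, $Q=n|\gamma|^2$ and $W$ also holds for
$$\gamma^u=\nabla L^u(0),\qquad Q^u=n|\gamma^u|^2,\qquad W^u=-2n\inf L^u .$$

Put $e_i=u_i-1$, $Q^\circ=n^{-1}|\sum e_ig_i|^2$ and $R_i=\ell_i(\hat\theta)+g_i^\top\gamma$. When the infima are attained,
$$W^\circ=W^u-W+2\sum_ie_i\ell_i(\hat\theta),\qquad Q^\circ=Q^u-Q-2\sum_ie_ig_i^\top\gamma .$$
Subtracting gives the identity on which the proofs rest:
$$W^\circ-Q^\circ=(W^u-Q^u)-(W-Q)+2\sum_ie_iR_i. \tag{5}$$
Conditionally on the data, (3) gives
$$\sum_ie_iR_i\prec\Big(\sum_iR_i^2\Big)^{1/2}. \tag{6}$$

## 4. The quadratic statistics

Let $\chi(S)$ denote the squared norm of an $N(0,S)$ vector. In Lemmas 2 and 3, the spectra of $S$ and $S'$ lie in a fixed compact subset of $(0,\infty)$. We write $\|\cdot\|_{\rm nuc}$ for the nuclear norm.

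**Lemma 2.** The density of $\chi(S)$ is at most $C/\sqrt p$. With $E=S'-S$,
$$\mathsf d(\chi(S),\chi(S'))\le C\big(|\operatorname{tr}E|/\sqrt p+\|E\|_{\rm nuc}/p\big).$$

*Proof.* The characteristic function $f_S(t)=\det(I-2\mathrm itS)^{-1/2}$ has modulus at most $(1+ct^2)^{-p/4}$. Its derivative in the direction $E$ is $\mathrm it\operatorname{tr}[(I-2\mathrm itS)^{-1}E]f_S(t)$, and $\|(I-2\mathrm itS)^{-1}-I\|\le C|t|$. Integrating along the segment from $S$ to $S'$ gives
$$|f_S(t)-f_{S'}(t)|\le C|t|\big(|\operatorname{tr}E|+|t|\|E\|_{\rm nuc}\big)(1+ct^2)^{-p/4}.$$
For $p\ge5$, both claims follow by Fourier inversion. For $2\le p\le4$, use Pinsker's inequality and the fact that a positive combination of two independent $\chi_1^2$ variables has a bounded density. ∎

The next lemma also follows, without the logarithm, from [Z26b, Theorem 2.1]. We prove the form we need.

**Lemma 3.** Let $X_1,\dots,X_n$ be independent and centred, with $|X_i|\le b$ and $\sum\operatorname{Cov}X_i=S$. Then
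$$\mathsf d\big(|\textstyle\sum X_i|^2,\chi(S)\big)\le Cb\log^3n .$$

*Proof.* Put $l=\log n$. We may assume that $n$ is large and $b\le l^{-3}$. Note that $nb^2\ge c$. If $p\le l^2$, Bentkus's bound [B] over convex sets, $Cp^{1/4}\sum\mathbb E|S^{-1/2}X_i|^3\le Cp^{5/4}b$, suffices.

Let $p>l^2$ and $\tau=t/\sqrt p$. Put $f(t)=\mathbb E\exp(\mathrm i\tau|\sum X_i|^2)$, and let $f_0$ be its Gaussian counterpart.

*Small frequencies.* Replace the $X_i$ one at a time by Gaussian vectors with the same covariances. Let $X$ be the current summand and $V$ the sum of the others. Expand $\exp\{\mathrm i\tau(2V^\top X+|X|^2)\}$ to second order. Given $V$, the means of $V^\top X$, $|X|^2$ and $(V^\top X)^2$ are unchanged by the replacement.

Rosenthal's inequality gives $\mathbb E|V^\top x|^3\le C|x|^3$ for fixed $x$. For both arrays, $\sum_i\mathbb E|X_i|^k\le Cbp$ when $3\le k\le6$. Therefore
$$|f(t)-f_0(t)|\le Cbp(\tau^2+|\tau|^3)\le Cb(t^2+|t|^3).$$

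*Large frequencies.* Let $l\le|t|\le1/(bl^2)$. Split the indices into sets $\mathcal I,\mathcal J$, each with total covariance $\succeq cI$. Such a split exists because the matrix Khintchine inequality gives $\mathbb E\|\sum\pm\operatorname{Cov}X_i\|\le Cb\sqrt l$ for random signs.

Let $\phi_i$ be the characteristic function of $X_i$, and let $\tilde X_i$ be its symmetrisation. We have $|\phi_i(v)|^2=\mathbb E\cos(v^\top\tilde X_i)$, and $\cos x\le1-x^2/3$ on $[-1,1]$. So for $\mathcal K=\mathcal I$ or $\mathcal J$,
$$\prod_{i\in\mathcal K}|\phi_i(v)|\le e^{-c|v|^2}+\sum_{i\in\mathcal K}\mathbb E\big[(v^\top\tilde X_i)^2;\,|v^\top\tilde X_i|>1\big]. \tag{7}$$

Let $U=\sum_{\mathcal I}\tilde X_i$ and $N\sim N(0,I)$. For $V=U$ or $V=N$, Bernstein's inequality gives $\mathbb P(|V^\top x|>l^2|x|)\le2e^{-cl^4}$. Also $|\tau\tilde X_i|\le2l^{-3}$. By Cauchy–Schwarz, the last sum in (7) therefore has expectation $O(n^{-10})$ when $v$ is a constant multiple of $\tau V$.

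Condition on the summands in $\mathcal J$, apply Cauchy–Schwarz, and then use (7):
$$|f(t)|^2\le\mathbb E\prod_{\mathcal J}|\phi_j(2\tau U)|\le\mathbb Ee^{-c\tau^2|U|^2}+O(n^{-10}).$$
A second use of (7) gives
$$\mathbb Ee^{-c\tau^2|U|^2}=\mathbb E\prod_{\mathcal I}|\phi_i(\sqrt{2c}\,\tau N)|^2\le(1+c't^2/p)^{-p/2}+O(n^{-10}).$$
Since $\min(t^2,p)\ge l^2$, both $f$ and $f_0$ are $O(n^{-5})$ in this range. Esseen's smoothing inequality with cutoff $1/(bl^2)$, together with Lemma 2, completes the proof. ∎

**Proposition 4.** Assume (M), (N) and $|g_i^\top v|\le|v|_i$. Outside a negligible event,
$$\mathsf d(Q,\chi(\Sigma))\le\lambda\varepsilon,\qquad\mathsf d(Q^\circ,\chi(\Sigma+B))\le\lambda\varepsilon .$$
Moreover, $\mathsf d(\chi(\Sigma),\chi(\Sigma+B))\le C\operatorname{tr}B/\sqrt p$.

*Proof.* We may assume that $\lambda\varepsilon$ is small. Let $\hat S=n^{-1}\sum g_ig_i^\top$, so that $\mathbb E\hat S=\Sigma+B$. Lemma 1 and (3) give
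$$\|\hat S-\mathbb E\hat S\|\prec\varepsilon,\qquad\operatorname{tr}(\hat S-\mathbb E\hat S)\prec p/\sqrt n. \tag{8}$$

Apply Lemma 3 to $\mathring g_i/\sqrt n$, and conditionally to $e_ig_i/\sqrt n$, after truncating at norm $\lambda\varepsilon$ and recentring. Truncation changes the covariance by $O(n^{-10})$. Outside a negligible event it changes the sum by $O(n^{-10})$. Lemma 2 absorbs both changes.

Finally, Lemma 2 and (8) compare $\chi(\hat S)$ with $\chi(\Sigma+B)$. The last claim is Lemma 2 with $E=B\succeq0$. ∎

We will use three elementary facts to pass from expansions to the theorems.

1. By Lemma 2, an additive error $a$ in a statistic costs $Ca/\sqrt p$ in its distance to $\chi(S)$.
2. By Markov's inequality, a negligible event has conditional probability at most $1/n$, outside a negligible set of samples.
3. Suppose the bootstrap law is within $a$ of a deterministic continuous distribution function $G$. Then its $(1-\alpha)$-quantile lies between $G^{-1}(1-\alpha-a)$ and $G^{-1}(1-\alpha+a)$. This converts the distance bounds into coverage bounds.

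## 5. Uniform bounds under (R)

In this section assume (S$_J$) with $J\ge3$, (M), (R), (G) and $p\le n^{1-\delta}$. Put $F=\mathbb EL$. By (R), the multilinear forms $\nabla^kF$, $2\le k\le J$, have bounded norm on $\Theta_0$.

**Lemma 5.** For $2\le k<J$,
$$\sup_{\theta\in\Theta_0}\ \sup_{|v_1|_*,\dots,|v_{k-2}|_*\le1}\big\|\nabla^k(L-F)(\theta)[v_1,\dots,v_{k-2},\cdot,\cdot]\big\|\prec\varepsilon .$$

*Proof.* For $z=(\theta,v_1,\dots,v_{k-2},w)\in\Theta_0\times\mathbb B(1)^{k-1}$, put
$$a_i(z)=\nabla^k\ell_i(\theta)[v_1,\dots,v_{k-2},w,w]\prod_r\min\{1,\tau/|v_r|_i\}.$$
By (R), we can choose $\tau=(\log n)^C$ so that the cutoff factors change each expectation by at most $1/n$. These factors equal 1 when all $|v_r|_*\le1$. It therefore suffices to bound $\sup_z|n^{-1}\sum(a_i-\mathbb Ea_i)|$.

The variables $b_i^\pm=\tau^{k-2}|w|_i^2\pm a_i$ are nonnegative, with second moments at most $C\tau^{2k-4}$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\geq0$ and Chernoff's method give
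$$\mathbb P\Big(\frac1n\sum_i(\mathbb Eb_i^\pm-b_i^\pm)>C\tau^{k-2}\sqrt{x/n}\Big)\le e^{-x}.$$
Furthermore,
$$\mp\frac1n\sum_i(a_i-\mathbb Ea_i)=\tau^{k-2}w^\top(\bar M-\mathbb E\bar M)w+\frac1n\sum_i(\mathbb Eb_i^\pm-b_i^\pm).$$

Take a union bound over an $n^{-k-2}$-net, which has at most $e^{Cp\log n}$ points, and use Lemma 1. The maximum over the net is $\prec\varepsilon$. Each $a_i$ is $C\mu^{(k+1)/2}$-Lipschitz in $z$, so passing from the net to all $z$ costs $O_\prec(1/n)$. ∎

Put $\eta=\sup_{\Theta_0}\|\nabla^2(L-F)\|\prec\varepsilon$ and
$$\mathcal G=\{\eta+|\gamma|+\mu/n\le c\}.$$
By (2), $\mathbf 1_{\mathcal G^c}\prec n^{-D}$ for each $D$. Let $L^{(j)}=L-\ell_j/n$, with minimiser $\hat\theta^{(j)}$.

**Lemma 6.** For suitable constants $r_0,c>0$, the following hold on $\mathcal G$. Each of $L$ and $L^{(j)}$ has Hessian $\succeq I/2$ on $\mathbb B(r_0)$. Its global minimiser is its unique stationary point in that ball. Moreover, $W\le2Q$ and
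$$|\hat\theta+\gamma|+|\hat\theta^{(j)}+\gamma|\le C(\eta+|\gamma|)^2+C\mu/n\prec\varepsilon^2 .$$

*Proof.* We have $\|\nabla^2L(\theta)-I\|\le C|\theta|+\eta$, which gives the Hessian bound. If $c$ is small relative to $r_0$, then $L>0=L(0)$ on the boundary of the ball. So $L$ has an interior stationary point.

This point is the global minimiser. Under (G)(a) that follows from convexity. Under (G)(b) it follows from
$$L(\theta)\ge(1/A-\eta)|\theta|^2-|\gamma||\theta|>0\qquad(|\theta|\ge r_0).$$

Strong convexity gives $|\hat\theta|\le2|\gamma|$ and $W\le2Q$. The bound on $\hat\theta+\gamma$ follows from
$$0=\nabla L(\hat\theta)=\gamma+\hat\theta+O(|\hat\theta|^2+\eta|\hat\theta|).$$
Deleting $\ell_j$ changes the gradient at 0 and the Hessian by at most $\mu/n$, so the same proof applies to $L^{(j)}$. ∎

## 6. Proof of Theorem 1

We may assume that $n$ is large and that $p^{3/2}/n\le(\log n)^{-C_1}$ for a large constant $C_1$. Otherwise the theorem is trivial. Put $Z_2=n^{-1}\sum\mathring H_i$, so that $\|Z_2\|\prec\varepsilon$ by Lemma 1.

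**Step 1: locating the minimiser.** In this step we work outside a negligible event. For $|\theta|_*\le1/A$, condition (S$_4$) gives
$$\|\nabla^2L(\theta)-I\|\le\|Z_2\|+\|\bar M\|\,|\theta|_*. \tag{9}$$
Hence $|\nabla L(-\gamma)|\le\omega:=\lambda\varepsilon^2$.

On the Euclidean ball of radius $5\omega$ about $-\gamma$, we have $|\theta|_*\le\lambda(\varepsilon+p^{3/2}/n)$. So (9) gives $\nabla^2L\succeq I/2$ there. On the boundary of this ball,
$$L-L(-\gamma)\ge-5\omega^2+25\omega^2/4>0 .$$
The ball therefore contains a stationary point. It equals $\hat\theta$, by convexity under (G)(a) and by Lemma 6 under (G)(b). Thus
$$|\hat\theta+\gamma|\le\lambda\varepsilon^2,\qquad0\le L(-\gamma)-L(\hat\theta)\le\lambda\varepsilon^4 .$$

Since $|\hat\theta+\gamma|_i\le1$, Taylor's formula gives
$$|R_i|\le|\hat\theta+\gamma|_i+\tfrac12|\hat\theta|_i^2\le2|\hat\theta+\gamma|_i+|\gamma|_i^2 .$$
Using $\sum_i|v|_i^2\le n\|\bar M\||v|^2$, we obtain
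$$\sum_iR_i^2\le\lambda n\varepsilon^4. \tag{10}$$

Let $T_i=\nabla^3\ell_i(0)$, and define
$$\psi_i(v)=\mathring H_i[v,v]-\tfrac13T_i[v,v,v],\qquad\Psi=\sum_i\psi_i .$$
Expanding $L(-\gamma)$ to third order, with remainder at most $|\gamma|_*^4$, gives
$$W=Q-\Psi(\gamma)+O(\lambda n\varepsilon^4). \tag{11}$$
The direct bound $\Psi(\gamma)\prec n\varepsilon^3$ would only give the rate $p/\sqrt n$. We bound the mean and the fluctuation separately.

**Step 2: the mean of $\Psi(\gamma)$.** Since $|h_i|_i\prec\varepsilon^2$ and $|\gamma^{(i)}|_i\prec\varepsilon$,
$$\psi_i(\gamma)=\mathring H_i[\gamma^{(i)},\gamma^{(i)}]+2\mathring H_i[\gamma^{(i)},h_i]-\tfrac13T_i[\gamma^{(i)},\gamma^{(i)},\gamma^{(i)}]+O_\prec(\varepsilon^4).$$
The first two terms have mean zero, because $\gamma^{(i)}$ is independent of $Y_i$ and both $\gamma^{(i)}$ and $\mathring H_i$ are centred. The third has mean $-\frac13\sum_{j\ne i}\mathbb ET_i[h_j,h_j,h_j]$. By (4), its modulus is at most $\mathbb E(\mu^2\|\bar M\|)/n^2$. Hence
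$$|\mathbb E\Psi(\gamma)|\le\lambda n\varepsilon^4 .$$

**Step 3: the fluctuation of $\Psi(\gamma)$.** We have $\nabla\Psi(0)=0$ and
$$\|\nabla^2\Psi(v)\|\le2n(\|Z_2\|+\|\bar M\||v|_*).$$
Thus $|\nabla\Psi(\gamma)|\prec n\varepsilon^2$. Also $\psi_j(\gamma^{(j)})\prec\varepsilon^2$ and $n|h_j|^2\prec\varepsilon^2$. Therefore
$$\Psi(\gamma)-\sum_{i\ne j}\psi_i(\gamma^{(j)})=\nabla\Psi(\gamma)^\top h_j+O_\prec(\varepsilon^2).$$
The subtracted sum does not involve $Y_j$, and
$$\sum_j(\nabla\Psi(\gamma)^\top h_j)^2\le\|\bar M\||\nabla\Psi(\gamma)|^2/n\prec n\varepsilon^4 .$$
By (3), $\Psi(\gamma)-\mathbb E\Psi(\gamma)\prec\sqrt n\,\varepsilon^2=p/\sqrt n$.

**Step 4: conclusion.** Steps 1–3 also apply to the weighted losses. Together with (5), (6) and (10), they give, outside a negligible event,
$$|W-Q|+|W^\circ-Q^\circ|\le\lambda\big(p/\sqrt n+p^2/n\big).$$
By Proposition 4, $W$ is within $\lambda(\varepsilon+p^{3/2}/n)$ of $\chi(\Sigma)$, and $W^\circ$ is within the same distance of $\chi(\Sigma+B)$. The two-sided bounds follow from the last claim of that proposition. The one-sided bound follows because $\chi(\Sigma+B)$ stochastically dominates $\chi(\Sigma)$, by monotonicity of eigenvalues. ∎

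## 7. Proof of Theorem 3

The bound is trivial unless $p\le n^{K/(K+1)}$. So Section 5 applies, with $J=K+2$.

Propositions 7 and 8 need only the assumptions of Section 5, and hold whenever $p\le n^{1-\delta}$. In them the weights have mean 1 but need not have variance 1.

### The nonlinearity acts as a deterministic shift

Put $\beta=\mathbb E(W\wedge n-Q)$ and $\beta^u=\mathbb E(W^u\wedge n-Q^u)$.

**Proposition 7.**
$$W\wedge n=Q+\beta+O_\prec(p/\sqrt n),\qquad W^\circ\wedge n=Q^\circ+\beta^u-\beta+O_\prec(p/\sqrt n).$$

*Proof.* Let $\vartheta_j=\hat\theta^{(j)}$ if this minimiser exists and lies in $\mathbb B(r_0)$, and let $\vartheta_j=0$ otherwise. This vector does not involve $Y_j$. Lemma 6 and (2) give $|\vartheta_j+\gamma^{(j)}|\prec\varepsilon^2$. Independence and (R) then give
$$|\vartheta_j+\gamma^{(j)}|_j\prec\varepsilon^2,\qquad|\vartheta_j|_j\prec\varepsilon .$$
It follows that
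$$\ell_j(\vartheta_j)=-g_j^\top\gamma+O_\prec(\varepsilon^2),\qquad|\nabla\ell_j(\vartheta_j)|\le\sqrt\mu\,(1+|\vartheta_j|_j)\prec\sqrt p .$$

On $\mathcal G$ we have $\nabla L(\vartheta_j)=\nabla\ell_j(\vartheta_j)/n$. Strong convexity therefore gives, on $\mathcal G$,
$$|\hat\theta-\vartheta_j|\prec\sqrt p/n,\qquad0\le L(\vartheta_j)-L(\hat\theta)\prec p/n^2. \tag{12}$$

Put $W^{(j)}=-2n\inf L^{(j)}$ and $Q^{(j)}=n|\gamma-g_j/n|^2$. Neither involves $Y_j$. On $\mathcal G$, both $W$ and $W^{(j)}$ are at most $n$, and
$$W-W^{(j)}=-2\ell_j(\vartheta_j)+O_\prec(\varepsilon^2)=2g_j^\top\gamma+O_\prec(\varepsilon^2)=Q-Q^{(j)}+O_\prec(\varepsilon^2).$$
Off $\mathcal G$ we use the truncation at $n$ and (2). Hence
$$(W\wedge n-Q)-(W^{(j)}\wedge n-Q^{(j)})\prec\varepsilon^2,$$
and (3) proves the first claim.

On $\mathcal G$, (12) also gives $|\hat\theta+\gamma|_j\prec\varepsilon^2$, and so $R_j\prec\varepsilon^2$. Apply the first claim to the weighted losses, and use (5) and (6). This proves the second claim for $W^\circ$ on the intersection of $\mathcal G$ with its weighted analogue. On that event $W^\circ\prec p$. By (2), we may truncate at $n$ and remove the restriction to the event. ∎

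### A polynomial expansion

Put $F_k=\nabla^kF(0)$ and $Z_k=\nabla^k(L-F)(0)$, so that $Z_1=\gamma$. Let $Z_k^u$ be the weighted versions.

**Proposition 8.** There is a polynomial $\Pi$ of degree at most $K+1$, with coefficients depending only on $n$, $K$ and $F$, such that for every weight law, including $u\equiv1$,
$$W^u\wedge n=\Pi(Z_1^u,\dots,Z_{K+1}^u)+O_\prec(n\varepsilon^{K+2}).$$

*Proof.* Weighting does not change $F$, so it suffices to treat $u\equiv1$. Define random vectors called *terms*, and their degrees, recursively. The vector $\gamma$ is a term of degree 1. If $X_1,\dots,X_k$ are terms of degrees $d_1,\dots,d_k$, then:

- $Z_{k+1}[X_1,\dots,X_k,\cdot]$ is a term of degree $1+\sum d_r$, for $1\le k\le K$;
- $F_{k+1}[X_1,\dots,X_k,\cdot]$ is a term of degree $\sum d_r$, for $2\le k\le K$.

Let $X^{(j)}$ be obtained from a term $X$ by deleting the $j$th centred summand from every $Z_k$. We claim that a term of degree $d$ satisfies
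$$|X|_*\prec\varepsilon^d,\qquad|X-X^{(j)}|\prec\varepsilon^d/\sqrt n. \tag{13}$$
Since $|\cdot|_*\le\sqrt\mu\,|\cdot|$, these bounds also imply $|X^{(j)}|_*\prec\varepsilon^d$.

For $\gamma$, (13) is Lemma 1 and (4). Let $X=Z_{k+1}[X_1,\dots,X_k,\cdot]$, and assume (13) for the $X_r$. Lemma 5 gives $|X|\prec\varepsilon^d$.

Replace the $X_r$ by $X_r^{(j)}$ one at a time. Apply Lemma 5 with $X_r-X_r^{(j)}$ in one of the two Euclidean slots. Each replacement costs $O_\prec(\varepsilon^d/\sqrt n)$. Deleting the $j$th summand of $Z_{k+1}$ then costs at most
$$C\frac{\sqrt\mu}n\prod_r|X_r^{(j)}|_j\prec\frac{\varepsilon^d}{\sqrt n}.$$
For terms formed with $F_{k+1}$, the same two Euclidean bounds follow from the boundedness of $F_{k+1}$. In both cases, independence and (R) give
$$|X|_j\le|X^{(j)}|_j+\sqrt\mu\,|X-X^{(j)}|\prec\varepsilon^d .$$
This proves (13).

Now solve
$$\theta+\sum_{k=2}^K\frac1{k!}F_{k+1}[\theta^{\otimes k},\cdot]+t\sum_{k=0}^K\frac1{k!}Z_{k+1}[\theta^{\otimes k},\cdot]=0$$
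as a formal power series $\theta=\sum_{d\ge1}t^d\theta_d$. Comparing coefficients shows that $\theta_d$ is a fixed linear combination of terms of degree $d$.

Put $\bar\theta=\theta_1+\dots+\theta_K$. At $t=1$ and $\theta=\bar\theta$, the left side of the equation is a finite combination of terms of degree greater than $K$. On $\mathcal G\cap\{|\bar\theta|\le r_0\}$, it differs from $\nabla L(\bar\theta)$ by at most $\|\bar M\|^{1/2}|\bar\theta|_*^{K+1}$. So on this event $|\nabla L(\bar\theta)|\prec\varepsilon^{K+1}$, and strong convexity gives
$$L(\bar\theta)-L(\hat\theta)\prec\varepsilon^{2K+2}.$$

Expand $L(\bar\theta)$ to order $K+1$, with remainder at most $|\bar\theta|_*^{K+2}$. The Taylor polynomial is a linear combination of inner products of terms. By (13), discarding those of total degree above $K+1$ costs $O_\prec(\varepsilon^{K+2})$. What remains, multiplied by $-2n$, defines $\Pi$.

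Finally, both $W\wedge n$ and $\Pi$ are $\prec n$, so (2) handles the complementary event. ∎

### Extrapolation

Use the weights $u_i\sim s\cdot\mathrm{Bernoulli}(1/s)$, for which $\mathbb Eu_i^k=s^{k-1}$ when $k\ge1$. Put
$$\pi(s)=\mathbb E\,\Pi(Z^u_1,\dots,Z^u_{K+1}).$$
Since $Z_k^u=n^{-1}\sum u_i\nabla^k\ell_i(0)-F_k$, the polynomial $\Pi$ is a linear combination of monomials $\prod_{i\in\mathcal I}u_i^{k_i}a_i$. Here $k_i\ge1$, $\sum k_i\le K+1$, and $a_i$ is a product of $k_i$ partial derivatives of $\ell_i$ at 0. The mean of such a monomial is
$$s^{\sum(k_i-1)}\prod_{i\in\mathcal I}\mathbb Ea_i .$$
So $\pi$ is a polynomial in $s$ of degree at most $K$.

Only monomials with all $k_i=1$ contribute to $\pi(0)$. Hence $\pi(0)=\bar\pi(0)$, where $\bar\pi$ is the corresponding polynomial for the deterministic losses $\mathbb E\ell_i$. On $\mathbb B(r_0)$, these losses satisfy the assumptions of Section 5 with $M_i=CI$. For them, $\mathbb EQ^u=(s-1)\operatorname{tr}B$.

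The inequality $W^u\le2Q^u$ of Lemma 6 and Proposition 8 therefore give $|\bar\pi(s)|\le C\operatorname{tr}B+\lambda n\varepsilon^{K+2}$ for $s=1,\dots,K+1$. By polynomial interpolation,
$$|\pi(0)|\le C\operatorname{tr}B+\lambda n\varepsilon^{K+2}. \tag{14}$$

Return to the original losses. For any weight law,
$$\mathbb E^\circ Q^\circ=\operatorname{Var}(u)\operatorname{tr}\hat S,\qquad\mathbb EQ^u-\mathbb EQ=\operatorname{Var}(u)\operatorname{tr}(\Sigma+B).$$
Proposition 7 and (8) thus give
$$\mathbb E^\circ(W^\circ\wedge n)=\mathbb E(W^u\wedge n)-\mathbb E(W\wedge n)+O_\prec(p/\sqrt n). \tag{15}$$

Put $\zeta=p/\sqrt n+n\varepsilon^{K+2}$. By (15) and Proposition 8,
$$\mathbb E^\circ(W_s^\circ\wedge n)=\pi(s)-\pi(1)+O_\prec(\zeta),\qquad\pi(1)=\operatorname{tr}\Sigma+\beta+O(\lambda\zeta).$$
The $(K+1)$st finite difference of $\pi$ vanishes, so
$$\sum_{s=2}^{K+1}(-1)^s\binom{K+1}s\{\pi(s)-\pi(1)\}=\pi(1)-\pi(0).$$
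For the original weights, the right side of (15) equals $\operatorname{tr}(\Sigma+B)+\beta^u-\beta+O_\prec(p/\sqrt n)$. Combining these facts with (14) yields
$$\hat b_K=\beta^u-2\beta+O(\operatorname{tr}B)+O_\prec(\zeta).$$

By Proposition 7, outside a negligible event,
$$W=Q+\beta+O(\lambda\zeta),\qquad W^\circ-\hat b_K=Q^\circ+\beta+O(\operatorname{tr}B+\lambda\zeta).$$
Proposition 4 now compares both laws with that of $\chi(\Sigma)+\beta$. Since $\zeta/\sqrt p=\varepsilon+\sqrt p\,\varepsilon^K$, the theorem follows. ∎

## 8. Proof of Theorem 2

**(a)** Write $\ell_i(\theta)=\rho(x_i^\top\theta)-y_ix_i^\top\theta$, where $y_i$ is independent of $x_i\sim N(0,I)$. In the linear model, $\rho(t)=t^2/2$ and $y_i\sim N(0,1)$. In the logistic model, $\rho=\log\cosh$ and $y_i$ is a random sign.

All assumptions hold with $J=5$, $M_i=I+C(1+y_i^2)x_ix_i^\top$, $\Sigma=I$ and $B=0$. Put $b=\beta^u-2\beta$. Propositions 4 and 7 give, outside a negligible event,
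$$\mathsf d(W,\chi_p^2+\beta)\le\lambda\varepsilon,\qquad\mathsf d(W^\circ,\chi_p^2+\beta+b)\le\lambda\varepsilon. \tag{16}$$

It remains to compute $b$. We have $\rho'''(0)=0$ and $\rho''''(0)=-2\nu$. Hence $F_3=Z_3^u=0$ and $F_4[v^{\otimes4}]=-6\nu|v|^4$. With $K=3$, and omitting the superscript $u$, the polynomial of Proposition 8 is
$$\Pi=n\big\{|\gamma|^2-\gamma^\top Z_2\gamma+|Z_2\gamma|^2+\tfrac\nu2|\gamma|^4\big\}.$$
Here $\gamma=-n^{-1}\sum u_iy_ix_i$ and $Z_2=n^{-1}\sum(u_ix_ix_i^\top-I)$.

Let $a_k=\mathbb Eu^k$. Averaging first over the $y_i$, and using $\mathbb E|x_1|^4=p(p+2)$, we find
$$n\mathbb E\gamma^\top Z_2\gamma=\mathbb E[u_1^2x_1^\top Z_2x_1]=\frac{a_3p(p+2)-a_2p}n,$$
$$n\mathbb E|Z_2\gamma|^2=\mathbb E[u_1^2|Z_2x_1|^2]=\frac{n-1}{n^2}a_2\{a_2p(p+2)-p\}+O(p^3/n^2),$$
$$n\mathbb E|\gamma|^4=\frac{n-1}{n^2}a_2^2\,p(p+2)+O(p^2/n^2).$$
The remainder in Proposition 8 has mean $O(\lambda n\varepsilon^5)$. Therefore
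$$\beta^u=\frac{p^2}n\big\{(1+\nu/2)a_2^2-a_3+O(1/p+\lambda\varepsilon)\big\}.$$
For $\beta$ we have $a_2=a_3=1$. For the bootstrap weights, $a_2=2$ and $a_3=4+\kappa_3$. Thus
$$b=\frac{p^2}n\big\{\nu-\kappa_3+O(1/p+\lambda\varepsilon)\big\}.$$

The coverage limit follows from (16) and $(\chi_p^2-p)/\sqrt{2p}\Rightarrow N(0,1)$.

By Chebyshev's inequality and the pigeonhole principle, some interval of length $|b|$ has $\chi_p^2$-probability at least $c\min(1,|b|/\sqrt p)$. This is a lower bound for $\mathsf d(\chi_p^2,\chi_p^2+b)$. For $p\ge\sqrt n(\log n)^C$ it dominates the error $\lambda\varepsilon$ in (16).

**(b)** Let $\sigma^2$ be the noise variance. Outside a negligible event, $W$ is the squared norm of the projection of the noise onto the column space of the design. That squared norm has law $\sigma^2\chi_p^2$.

The $\chi_p^2$ density is at least $c/\sqrt p$ on $[p,p+\sqrt p]$. So for large $n$, the two laws of $W$ are at Kolmogorov distance at least $c\sqrt{p/n}$.

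The Kullback–Leibler divergence between the two samples is $\frac n2\{n^{-1/2}-\log(1+n^{-1/2})\}\le1/4$. Their total variation distance is therefore below $1/2$. Le Cam's two-point argument gives the claim.

**(c)** Let $\bar u=n^{-1}\sum u_i$. Minimising $L^u$ along the direction $-\gamma^u$ gives
$$W^u=Q^u/\bar u-\tfrac23n|\gamma^u|^3/\bar u^2+O_P(n|\gamma^u|^4).$$
Since $Q^u/p\to a_2=\mathbb Eu^2$ in probability and $\bar u=1+O_P(n^{-1/2})$,
$$W^u-Q^u=-\tfrac23a_2^{3/2}\,t\sqrt p+o_P(\sqrt p).$$
This also holds for $u\equiv1$.

Here $R_i=|\hat\theta|^2/2+|\hat\theta|^3/3-Y_i^\top(\hat\theta+\gamma)$ and $|\hat\theta+\gamma|=|\hat\theta|^2\le|\gamma|^2$. Hence $\sum R_i^2=O_P(n\varepsilon^4)=O_P(1)$. By (5),
$$W=Q-\tfrac23t\sqrt p+o_P(\sqrt p),\qquad W^\circ=Q^\circ-\tfrac23(2^{3/2}-1)\,t\sqrt p+o_P(\sqrt p).$$
Proposition 4 applies with $M_i=I+Y_iY_i^\top$. Dividing the difference of the two shifts by $\sqrt{2p}$ gives the stated limit. ∎
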